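\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the convolution inequalities]{A short proof of the
convolution inequalities for Besov and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convolution inequalities of Burenkov and of
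K\"uhn and Schilling for the spaces $B_{p,q}^s$ and $F_{p,q}^s$, for their
whole range of parameters, including $p=\infty$ and $q=\infty$. Both
inequalities follow from a formula for the dyadic blocks of a convolution and
one estimate for sequences of non-negative functions. The proof needs no
density argument, no change of the resolution of unity and no Fourier
multiplier theorem, and it gives explicit constants.
\end{abstract}

\maketitle

Young's inequality says that convolution maps $L_{p_1}\times L_{p_2}$ into
$L_p$, with norm at most one, whenever
\begin{equation}\label{young}
  p,p_1,p_2\in[1,\infty],\qquad 1+\frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
Its counterparts for Besov spaces ($A=B$) and Triebel--Lizorkin spaces ($A=F$)
on $\R^n$ are
\begin{align}
  \|f*g\mid A_{p,q}^s\|
  &\le C\,\|f\mid A_{p_1,q}^s\|\cdot\|g\mid L_{p_2}\|,\label{first}\\
  \|f*g\mid A_{p,q}^{s+u}\|
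  &\le C\,\|f\mid A_{p_1,q_1}^s\|\cdot\|g\mid A_{p_2,q_2}^u\|,\label{second}
\end{align}
where $s,u\in\R$ and $1/q\le 1/q_1+1/q_2$. They are due to Burenkov
\cite{burenkov} in the $B$-scale and to K\"uhn \& Schilling
\cite[Theorems 2.1 and 2.2]{ks} in the $F$-scale. The latter paper derives
from them smoothing estimates for convolution semigroups.

The only proof of the full result that we know of is the one in \cite{ks}. It
distinguishes twelve cases, and it has to overcome two obstacles. First, the
estimates are obtained with one factor in the Schwartz space and then extended.
Schwartz functions are not always dense, so this involves lowering the
smoothness and recovering it through several successive limits. Second, the
proof of \eqref{second} replaces the dyadic resolution $(\phi_k)$ by
$(\phi_k^2)$. The equivalence of the resulting norms is justified by Fourier
multiplier theorems, with a separate one for $F_{\infty,q}^s$.

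We avoid both obstacles. Cutting off the high frequencies of $f$ and $g$ leaves
the lower dyadic blocks of their convolution unchanged. This defines $f*g$ for
all parameters at once and gives the blocks exactly, in terms of the original
resolution (Lemma~\ref{blocks}). After that, \eqref{first} and \eqref{second}
are two instances of one inequality for sequences (Proposition~\ref{seq}).
Apart from basic facts on tempered distributions, we use only the inequalities
of H\"older, Minkowski and Young.

The ingredients are known; our contribution is the shorter argument built from
them. Adding three neighbouring blocks is a standard device, cf.\
\cite[Chapter 6]{bl}, and variants of it appear in convolution estimates for
spaces of Besov type, see Calzi \cite[Theorem 4.3]{calzi} and Nikolaev,
Pr\"omel \& Trabs \cite{npt}. The existence of the convolution goes back to
Schwartz's theory of the spaces $\mc{D}'_{L^p}$ \cite[Chapter VI]{schwartz}.
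Our construction imitates the usual definition of pointwise products, cf.\
\cite{johnsen}; a definition by dyadic series is discussed by Bui \& Candy
\cite[Section 3]{bc}. The chain Minkowski--H\"older--Young in
Proposition~\ref{seq} is taken from \cite{ks}, where it is carried out case by
case, and the covering of a translated cube by $2^n$ dyadic cubes comes from
Knopova \& Schilling \cite[proof of Theorem 2.3]{knop}.

\section{Function spaces and sequence norms}\label{fun}

We keep the definitions of \cite{ks,triebel}. The Fourier transform $\mc{F}$
is normalized to be unitary on $L_2$, and
$\phi(D)f:=\mc{F}^{-1}(\phi\,\mc{F}f)$. For $\phi\in\mc{S}$, the operator
$\phi(D)$ is the convolution with $(2\pi)^{-n/2}\mc{F}^{-1}\phi\in\mc{S}$.

Fix $\phi_0\in C_c^\infty(\R^n)$ with
$\mathbf{1}_{B(0,1)}\le\phi_0\le\mathbf{1}_{B(0,3/2)}$. Put
$\phi_k:=\phi_0(2^{-k}\cdot)-\phi_0(2^{1-k}\cdot)$ for $k\ge1$, and
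$\phi_{-1}:=0$. Since $\sum_k\phi_k=1$, and $\phi_j\phi_k=0$ for $|j-k|\ge2$,
\begin{equation}\label{tilde}
  \phi_k\tilde\phi_k=\phi_k,\qquad\text{where}\quad
  \tilde\phi_k:=\phi_{k-1}+\phi_k+\phi_{k+1}.
\end{equation}
For $f\in\mc{S}'$ we abbreviate
\[
  f_k:=\phi_k(D)f,\qquad \tilde f_k:=\tilde\phi_k(D)f,\qquad
  S_Nf:=\sum_{k=0}^Nf_k=\phi_0(2^{-N}D)f,
\]
and we call the $f_k$ the \emph{blocks} of $f$.

Let $Q_{J,M}:=2^{-J}M+(0,2^{-J})^n$, and let $\fint_Q$ denote the mean over
$Q$. For a sequence $(a_k)_{k\ge0}$ of Borel functions on $\R^n$ set
\begin{align*}
  \|a_k\mid\bB_{p,q}\|&:=\Big(\sum_{k\ge0}\|a_k\mid L_p\|^q\Big)^{1/q},\\
  \|a_k\mid\bF_{p,q}\|&:=\Big\|\Big(\sum_{k\ge0}|a_k|^q\Big)^{1/q}
     \Bigm| L_p\Big\|,\qquad p<\infty,\\
  \|a_k\mid\bF_{\infty,q}\|&:=\sup_{J\in\N_0,\,M\in\Z^n}
     \Big(\fint_{Q_{J,M}}\sum_{k\ge J}|a_k(x)|^q\,dx\Big)^{1/q},
\end{align*}
with (essential) suprema if $q=\infty$; thus
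$\bF_{\infty,\infty}=\bB_{\infty,\infty}$. For $A\in\{B,F\}$, with $\bA$ the
corresponding bold letter, the space $A_{p,q}^s$ consists of those
$f\in\mc{S}'$ for which
\[
  \|f\mid A_{p,q}^s\|:=\|2^{ks}f_k\mid\bA_{p,q}\|<\infty .
\]
Throughout, $s,u\in\R$, the integrability indices lie in $[1,\infty]$, and the
summability indices $q,q_1,q_2,r,\dots$ lie in $(0,\infty]$ if $A=B$ and in
$[1,\infty]$ if $A=F$.

The only property of these spaces that we need is a well-known embedding,
whose proof we recall.

\begin{lemma}\label{embed}
If $q\le r$ and $f\in A_{p,q}^s$, then
\[
  \sup_{k\ge0}2^{ks}\|f_k\mid L_p\|\le c\,\|f\mid A_{p,q}^s\|
  \quad\text{and}\quad
  \|f\mid A_{p,r}^s\|\le c\,\|f\mid A_{p,q}^s\|.
\]
If $A=F$ and $p=\infty$, then $c=c_0\ge1$ depends only on $\phi_0$ and $n$.
Otherwise $c=1$.
\end{lemma}

\begin{proof}
Since $\ell_q$-norms decrease in $q$, only $F_{\infty,q}^s$ with $q<\infty$
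needs an argument. Let $\kappa\in\mc{S}$ be the kernel of $\phi_0(D/2)$. As
$\phi_0(2^{-k-1}\cdot)=1$ on the support of $\phi_k$, we have
$f_k=2^{kn}\kappa(2^k\cdot)*f_k$. Splitting this integral over the cubes
$Q_{k,M}$ gives
\[
  2^{ks}|f_k(x)|\le c_0\sup_M\fint_{Q_{k,M}}2^{ks}|f_k(y)|\,dy
  \le c_0\|f\mid F_{\infty,q}^s\|,
\]
where $c_0:=\sup_x\sum_M\sup_{z\in Q_{0,M}}|\kappa(x-z)|$ is finite and
$c_0\ge\int\kappa=1$. This is the first inequality, and also the second one for
$r=\infty$. For $r<\infty$, insert
$|2^{ks}f_k|^r\le(c_0\|f\mid F_{\infty,q}^s\|)^{r-q}|2^{ks}f_k|^q$ in the
definition of the norm.
\end{proof}

\section{Convolution estimates in the \texorpdfstring{$B$- and $F$-scale}{B- and F-scale}}\label{conv}

From now on $p,p_1,p_2$ satisfy \eqref{young}. By Young's inequality and
Fubini's theorem,
\begin{equation}\label{commute}
  \phi(D)(v*w)=(\phi(D)v)*w=v*(\phi(D)w),
  \qquad v\in L_{p_1},\ w\in L_{p_2},\ \phi\in\mc{S}.
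\end{equation}
We use Minkowski's integral inequality in the form
\[
  \Big\|\int_{\R^n}v(y,\cdot)\,dy\Bigm| L_q(\nu)\Big\|
  \le\int_{\R^n}\|v(y,\cdot)\mid L_q(\nu)\|\,dy,\qquad 1\le q\le\infty,
\]
for jointly measurable $v\ge0$ and $\sigma$-finite $\nu$.

Our first task is to define $f*g$. Let
$\mc{E}_p:=\bigcup_{s\in\R}B_{p,\infty}^s$ be the set of all $f\in\mc{S}'$ for
which $\|f_k\mid L_p\|$ is finite and grows at most exponentially in $k$. It
contains every $A_{p,q}^s$ by Lemma~\ref{embed}. It also contains $L_p$,
because the kernels of the $\phi_k(D)$ are bounded in $L_1$.

\begin{lemma}\label{blocks}
For $f\in\mc{E}_{p_1}$ and $g\in\mc{E}_{p_2}$, the limit
$f*g:=\lim_{N\to\infty}S_Nf*S_Ng$ exists in $\mc{S}'$. It satisfies $f*g=g*f$
and
\begin{equation}\label{block}
  (f*g)_k=f_k*\tilde g_k,\qquad k\ge0.
\end{equation}
If $g\in L_{p_2}$, then also $(f*g)_k=f_k*g$.
\end{lemma}

\begin{proof}
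Put $h_N:=S_Nf*S_Ng$. By Young's inequality, $\|h_N\mid L_p\|$ grows at most
exponentially. By \eqref{tilde} and \eqref{commute},
\begin{equation}\label{stable}
  \phi_k(D)h_N=(\phi_k(D)S_Nf)*(\tilde\phi_k(D)S_Ng)=f_k*\tilde g_k,
  \qquad N\ge k+2.
\end{equation}
Hence $S_{N-2}(h_{N+1}-h_N)=0$ for $N\ge2$. For $\chi\in\mc{S}$ this gives
\[
  \langle h_{N+1}-h_N,\chi\rangle=\langle h_{N+1}-h_N,\chi_N\rangle,
  \qquad
  \mc{F}\chi_N(\xi):=\big(1-\phi_0(-2^{2-N}\xi)\big)\mc{F}\chi(\xi).
\]
The factor in front of $\mc{F}\chi$ vanishes for $|\xi|<2^{N-2}$, and each of
its derivatives is bounded uniformly in $N$. So, for every $m$, we have
$2^{Nm}\chi_N\to0$ in $\mc{S}$, and therefore in $L_{p'}$, where $1/p+1/p'=1$.
By H\"older's inequality, $\sum_N|\langle h_{N+1}-h_N,\chi\rangle|<\infty$.
Thus $(h_N)$ converges in $\mc{S}'$, and \eqref{block} follows from
\eqref{stable}. The definition is symmetric in $f$ and $g$. Finally, if
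$g\in L_{p_2}$, then $f_k*\tilde g_k=(\tilde\phi_k(D)f_k)*g=f_k*g$.
\end{proof}

\begin{remark}
This is the convolution used in \cite{ks}, because a tempered distribution is
determined by its blocks. Indeed, the classical convolution has the blocks
\eqref{block} if one factor is in $\mc{S}$, or if $f\in L_{p_1}$ and
$g\in L_{p_2}$. In \cite{ks}, the general convolution is the limit in
$\mc{S}'$ obtained by approximating one factor by Schwartz functions, in
$L_{p_i}$ or in some $A_{p_i,r}^\sigma$. The blocks of the approximants then
converge in $L_{p_i}$, so \eqref{block} passes to the limit by Young's
inequality.
\end{remark}

The next estimate contains both convolution inequalities. No Fourier analysis
is involved in it.

\begin{proposition}\label{seq}
Let $1/q=1/q_1+1/q_2$, and assume that $p_2<\infty$ or $q_2=\infty$. For all
Borel functions $a_k,b_k\ge0$,
\[
  \|a_k*b_k\mid\bA_{p,q}\|
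  \le\gamma\,\|a_k\mid\bA_{p_1,q_1}\|\cdot\|b_k\mid\bA_{p_2,q_2}\|,
\]
where $\gamma=2^{n/q_1}$ if $A=F$ and $p_1=\infty$, and $\gamma=1$ otherwise.
\end{proposition}

\begin{proof}
For $A=B$, apply Young's inequality for each $k$, and then H\"older's
inequality in $k$.

Let $A=F$, and put $\beta(y):=\|b_k(y)\mid\ell_{q_2}\|$. The assumption on
$p_2,q_2$ ensures that $\|\beta\mid L_{p_2}\|=\|b_k\mid\bF_{p_2,q_2}\|$. For
fixed $J\in\N_0$ and $t\ge0$ define
\[
  \Lambda_qa(x):=\Big(\int_{(0,1)^n}\sum_{k\ge J}a_k(x+tz)^q\,dz\Big)^{1/q}
  =\|a_k(x+tz)\mid L_q(\nu)\|.
\]
Here $\nu$ is the product of counting measure in $k\ge J$ and Lebesgue measure
in $z\in(0,1)^n$, and the last expression is used also for $q=\infty$. Write
$a*b$ for the sequence $(a_k*b_k)$. Since
$\|b_k(y)\mid L_{q_2}(\nu)\|\le\beta(y)$, the inequalities of Minkowski and
H\"older give, for every $x$,
\begin{equation}\label{key}
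  \Lambda_q(a*b)(x)
  \le\int_{\R^n}\|a_k(x-y+tz)\,b_k(y)\mid L_q(\nu)\|\,dy
  \le\big((\Lambda_{q_1}a)*\beta\big)(x).
\end{equation}

\emph{Case 1: $p_1<\infty$.} Take $J=t=0$, so that
$\Lambda_qa(x)=\|a_k(x)\mid\ell_q\|$. By \eqref{key} and Young's inequality,
\[
  \|\Lambda_q(a*b)\mid L_p\|
  \le\|a_k\mid\bF_{p_1,q_1}\|\cdot\|\beta\mid L_{p_2}\|.
\]
The left side equals $\|a_k*b_k\mid\bF_{p,q}\|$ if $p<\infty$. It dominates
this norm if $p=\infty$, because a mean is at most the essential supremum.

\emph{Case 2: $p_1=\infty$.} Then $p=\infty$ and $p_2=1$. Take $t=2^{-J}$, so
that $x+tz$ runs through the cube $x+Q_{J,0}$. Up to a null set, this cube is
covered by $2^n$ of the cubes $Q_{J,M}$. Hence
$\Lambda_{q_1}a\le2^{n/q_1}\|a_k\mid\bF_{\infty,q_1}\|$ everywhere, and
\eqref{key} gives
\[
  \Lambda_q(a*b)(2^{-J}M)
  \le2^{n/q_1}\|a_k\mid\bF_{\infty,q_1}\|\cdot\|\beta\mid L_1\|.
\]
The supremum of the left side over $J$ and $M$ is
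$\|a_k*b_k\mid\bF_{\infty,q}\|$.
\end{proof}

A constant sequence $(b_k)$ yields \cite[Theorem 2.1]{ks}.

\begin{theorem}\label{thm1}
Let $A\in\{B,F\}$, $s\in\R$ and $q\in(0,\infty]$, with $q\ge1$ if $A=F$, and
assume \eqref{young}. For all $f\in A_{p_1,q}^s$ and $g\in L_{p_2}$, the
convolution $f*g$ belongs to $A_{p,q}^s$, and
\[
  \|f*g\mid A_{p,q}^s\|\le C\,\|f\mid A_{p_1,q}^s\|\cdot\|g\mid L_{p_2}\|.
\]
Here $C=2^{n/q}\le2^n$ if $A=F$ and $p_1=\infty$, and $C=1$ otherwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{blocks}, $2^{ks}|(f*g)_k|\le a_k*b_k$ for $a_k:=2^{ks}|f_k|$ and
$b_k:=|g|$. Apply Proposition~\ref{seq} with $q_1=q$ and $q_2=\infty$, noting
that $\|b_k\mid\bA_{p_2,\infty}\|=\|g\mid L_{p_2}\|$.
\end{proof}

The choice $b_k=2^{ku}|\tilde g_k|$ yields \cite[Theorem 2.2]{ks}.

\begin{theorem}\label{thm2}
Let $A\in\{B,F\}$, $s,u\in\R$ and $q,q_1,q_2\in(0,\infty]$, with
$q,q_1,q_2\ge1$ if $A=F$. Assume \eqref{young} and $1/q\le1/q_1+1/q_2$. For all
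$f\in A_{p_1,q_1}^s$ and $g\in A_{p_2,q_2}^u$, the convolution $f*g$ belongs to
$A_{p,q}^{s+u}$, and
\[
  \|f*g\mid A_{p,q}^{s+u}\|
  \le C_0\,3^{\max\{1,1/q\}}\,2^{\max\{|s|,|u|\}}\,
  \|f\mid A_{p_1,q_1}^s\|\cdot\|g\mid A_{p_2,q_2}^u\|.
\]
Here $C_0=2^nc_0$, with $c_0$ from Lemma~\ref{embed}, if $A=F$ and
$\max\{p_1,p_2\}=\infty$, and $C_0=1$ otherwise.
\end{theorem}

\begin{proof}
At most one of $p_1,p_2$ is infinite, and $f*g=g*f$, so we may assume
$p_2<\infty$. Choose $r_1\ge q_1$ and $r_2\ge q_2$ with $1/q=1/r_1+1/r_2$. By
\eqref{block} and Proposition~\ref{seq},
\[
  \|f*g\mid A_{p,q}^{s+u}\|
  \le\gamma\,\|f\mid A_{p_1,r_1}^s\|\cdot
  \|2^{ku}(g_{k-1}+g_k+g_{k+1})\mid\bA_{p_2,r_2}\|.
\]
As $p_2<\infty$, a shift of the index does not increase the quasi-norm of
$\bA_{p_2,r_2}$. As $r_2\ge q$, this quasi-norm raised to the power
$\min\{1,q\}$ is subadditive. The last factor is therefore at most
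$3^{\max\{1,1/q\}}2^{|u|}\|g\mid A_{p_2,r_2}^u\|$. Lemma~\ref{embed} takes us
from $r_1,r_2$ back to $q_1,q_2$.
\end{proof}

\section{Dependence of the constant on the indices}\label{const}

The proofs are complete, and we end with two observations on the constant in
Theorem~\ref{thm2}. In \cite[Theorem 2.2]{ks} it is said to depend only on the
resolution of unity and, if $\max\{p_1,p_2\}=\infty$, on $n$. This has to be
read with the indices held fixed, since the exponential dependence on the
smoothness and on $1/q$ cannot be removed.

\begin{example}
Let $0<\eps\le1/4$. On $B(0,3/2)$ we have $\phi_1=1-\phi_0$ and $\phi_k=0$ for
$k\ge2$, and the open set
$U:=\{\xi\in B(0,3/2):\eps<\phi_1(\xi)<2\eps\}$ is not empty. Choose $f$ with
$0\le\mc{F}f\in C_c^\infty(U)$ and $\|f\mid L_2\|=1$. Plancherel's theorem and
the identity $(f*f)_k(0)=\int\phi_k(\mc{F}f)^2\,d\xi$ give
\[
  \|f_0\mid L_2\|\le1,\qquad\|f_1\mid L_2\|\le2\eps,\qquad
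  (f*f)_0(0)\ge\tfrac12,\qquad(f*f)_1(0)\ge\eps,
\]
and all other blocks vanish. Taking $\eps=2^{-s}$ with $s\ge2$, respectively
$\eps=2^{-1/q}$ with $q\le1/2$, we find
\[
  \frac{\|f*f\mid A_{\infty,\infty}^{2s}\|}{\|f\mid A_{2,2}^s\|^2}
  \ge\frac{2^s}{5},
  \qquad
  \frac{\|f*f\mid B_{\infty,q}^0\|}{\|f\mid B_{2,2q}^0\|^2}
  \ge\Big(\frac{2^{-q}+1/2}{1+4^{q-1}}\Big)^{1/q}
  \ge\frac18\Big(\frac65\Big)^{1/q}.
\]
\end{example}

\begin{remark}
The constant produced by the proof in \cite{ks} involves $s$ and $u$ only
through $s+u$. Our argument can be made to do the same. We have
$f_k*g_j=f_j*g_k$, since both sides equal $(\phi_j\phi_k)(D)h_N$ for large $N$.
With $a_k=2^{ks}f_k$ and $b_k=2^{ku}g_k$ this gives
\[
  2^{k(s+u)}f_k*g_{k\pm1}=2^{\mp u}\,a_k*b_{k\pm1}=2^{\mp s}\,a_{k\pm1}*b_k .
\]
Apply Proposition~\ref{seq} separately to the three terms of \eqref{block},
each time using the expression with the smaller prefactor. A shift of the index
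costs at most a factor $2^n$ in $\bF_{\infty,r_1}$, as one sees by passing from
$Q_{J,M}$ to its parent cube when $J\ge1$, and it costs nothing in the other
spaces. Hence $2^{\max\{|s|,|u|\}}$ can be replaced by $2^{|s+u|/2}$ in
Theorem~\ref{thm2}, provided that $2^nc_0$ is replaced by $4^nc_0$.
\end{remark}

\end{document}
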